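\documentclass[11pt]{article}
\usepackage{amssymb}
\usepackage{amsmath}
\usepackage{theorem}

\newtheorem{prop}{Proposition}[section]
\newtheorem{lem}[prop]{Lemma}
\newtheorem{them}[prop]{Theorem}
\theorembodyfont{\upshape}
\newtheorem{defn}[prop]{Definition}
\newtheorem{numex}[prop]{Example}
\newenvironment{pf}{\begin{trivlist}\item[]{\sc Proof.}}%
           {\nolinebreak $\Box$ \end{trivlist}}

\newcommand{\vol}{\mathrm{vol}}
\newcommand{\cc}{{\mathbb C}}

\begin{document}
\title{{\bf A numerical splitting criterion for submanifolds of
hyperk\"ahler manifolds}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We attach an intersection number to each complex submanifold of more
than half dimension in a compact hyperk\"ahler manifold. It is
non-negative, and it vanishes exactly when the quaternionic part of the
tangent bundle is parallel. As a consequence, we determine which
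coisotropic submanifolds are products of a hyperk\"ahler factor and a
Lagrangian one, with no hypothesis on their characteristic leaves.
Projective bundles and submanifolds with pseudoeffective anticanonical
class are also treated.
\end{abstract}

\section{Introduction}

A coisotropic submanifold $X$ of a holomorphic symplectic manifold $M$
carries a characteristic foliation, given by the kernel of the restricted
symplectic form. The simplest examples are the products
$Y\times Z\subset Y\times N$, where $Y$ and $N$ are symplectic and $Z$ is
Lagrangian in $N$. When $M$ is projective of dimension at least four,
Hwang and Viehweg \cite{HV} showed that the leaves of a smooth
hypersurface of general type cannot all be compact. Amerik and Campana
\cite{AC1} then proved that a smooth non-uniruled hypersurface with
compact leaves is a product, up to a finite \'etale cover.

\medskip
Much less is known in higher codimension, where coisotropic subvarieties
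enter Voisin's study of zero-cycles \cite{Vo}. In \cite{AC2}, Amerik and
Campana asked whether a non-uniruled coisotropic submanifold with compact
leaves is again a product. They proved this for abelian varieties $M$,
obtained isotriviality when $K_X$ is semi-ample, and showed that $X$ is
Lagrangian when $K_X$ is nef and big. These results concern the fibration
of $X$ over its space of leaves, so they require the leaves to be compact.

\medskip
A different source of information is the hyperk\"ahler metric. Verbitsky
\cite{V1} used Wirtinger's inequality to recognize, from their cohomology
classes, the subvarieties whose tangent spaces are quaternionic. He also
studied their deformations \cite{V3}. A submanifold of more than half
dimension need not be of this kind, but each of its tangent spaces
contains a nonzero quaternionic subspace.

\medskip
Here we use these subspaces to recognize products, for arbitrary leaves
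and without assuming that $M$ is projective. We show that a suitable
polynomial in the K\"ahler and symplectic forms, which is automatically
closed, computes traces along the quaternionic subspaces. Pairing it with
$c_1(K_X)$ gives an integral of the square of a part of the second
fundamental form. More precisely, let $\dim_\cc M=2n$, and let $X$ be
coisotropic of dimension $n+k$ and codimension $c$, with $k,c\geq 1$. With
the normalization of Section 2 and $\tau=\frac14\sigma\wedge\bar\sigma$,
we prove that
\[
k\int_X c_1(K_X)\,\tau^{k-1}\omega^{c+1}\;\geq\;
c(c+1)\int_X c_1(K_X)\,\tau^{k}\omega^{c-1}.
\]
Equality holds if and only if the pair $(X,M)$ becomes a product on the
universal cover. In particular, the inequality is strict when $M$ is
irreducible. There is a similar statement for submanifolds that are not
coisotropic.

\medskip
Our results fall short in two respects. They characterize products by an
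intersection number, but they do not decide the question of \cite{AC2} as
it was posed there. They also restrict, but do not exclude, complex tori
of dimension greater than $n$ in an irreducible $M$.

\medskip
Section 2 collects the facts we need about hyperk\"ahler metrics and
complex subspaces of a quaternionic vector space. In Section 3 we define
the canonical degree of a submanifold, prove that it is non-negative, and
show that its vanishing splits the submanifold and, in the generic case,
the ambient manifold. Section 4 specializes to coisotropic submanifolds
and to pseudoeffective anticanonical classes, and contains several
examples. For projective bundles, the inequality turns out to be the one
of Bogomolov.

\section{Preliminaries}

\subsection{Hyperk\"ahler manifolds}

Throughout, $M$ is a compact connected \textbf{hyperk\"ahler manifold} of
real dimension $4n$, with metric $g$, Levi-Civita connection $\nabla$,
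curvature $R$, and parallel orthogonal complex structures $I$, $J$, $K=IJ$.
For $L\in\{I,J,K\}$ put $\omega_L(u,v)=g(Lu,v)$, and write
\[
\omega=\omega_I,\qquad \sigma=\omega_J+i\omega_K,\qquad
\tau=\tfrac14\,\sigma\wedge\bar\sigma,\qquad
\sigma_J=\omega_K+i\omega_I .
\]
The forms $\sigma$ and $\sigma_J$ are holomorphic symplectic for $I$ and
$J$ respectively. Unless $J$ is mentioned, ``complex'' refers to $I$ and
dimensions are complex dimensions. We call $M$ \textbf{irreducible} if its
holonomy group is $Sp(n)$. A subspace of $T_xM$ is \textbf{quaternionic}
if it is invariant under $I$ and $J$.

The metric is Ricci-flat, hence real analytic in harmonic coordinates
\cite{DK}. Holomorphic coordinates for $I$ or for $J$ are harmonic. Thus
$g$, $I$, $J$ and all complex submanifolds are real analytic for one and
the same analytic structure. We use two standard theorems.
\begin{itemize}
\item[(A)] For a real analytic connection on a vector bundle over a
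connected and simply connected analytic manifold, a parallel subbundle
over a nonempty connected open set extends to a parallel analytic
subbundle on the whole manifold. This holds because the infinitesimal and
restricted holonomy groups coincide \cite[Ch.~II, \S10]{KN}.
\item[(B)] If the tangent bundle of a complete simply connected Riemannian
manifold is the orthogonal sum of two parallel subbundles, then the
manifold is the Riemannian product of their leaves through any point (de
Rham, see \cite[Ch.~IV, \S6]{KN}).
\end{itemize}

\subsection{Complex subspaces}

\begin{lem}\label{normal}
Let $W\subset T_xM$ be a complex subspace of dimension $a$. There are
unitary coordinates $z_1,\dots,z_a$ on $W$ and numbers $\lambda_i\in[0,1]$,
$1\leq i\leq a/2$, such that
\[
\omega|_W=\frac{\sqrt{-1}}{2}\sum_m dz_m\wedge d\bar z_m,\qquad
\sigma|_W=\sum_i\lambda_i\,dz_{2i-1}\wedge dz_{2i}.
\]
The quaternionic subspace $W\cap JW$ is the sum of the coordinate planes
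with $\lambda_i=1$, and there are at least $a-n$ of them.
\end{lem}
\begin{pf}
Let $A:W\to W$ be $J$ followed by orthogonal projection onto $W$. It is
skew-adjoint, anticommutes with $I$, and satisfies
$\omega_J(u,v)=g(Au,v)$ on $W$. The eigenvalues of $-A^2$ lie in $[0,1]$.
On an eigenspace with eigenvalue $\lambda^2>0$, the operators $I$ and
$A/\lambda$ are anticommuting orthogonal complex structures. Such an
eigenspace has a unitary basis consisting of pairs $e$, $Ae/\lambda$, and
$\sigma(e,Ae/\lambda)=\lambda$. Since a $(2,0)$-form is determined by its
real part, these bases and a unitary basis of $\ker A$ give the normal
form.

The eigenspace for the eigenvalue $1$ is $\{w\in W\,|\,Jw\in W\}$. Finally,
$W$ and $JW$ are complex subspaces of dimension $a$ in a space of
dimension $2n$, so $\dim (W\cap JW)\geq 2(a-n)$.
\end{pf}

If $a=2k$, Lemma \ref{normal} gives
\begin{equation}\label{wirt}
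\frac{\tau^k}{(k!)^2}\Big|_W=\Big(\prod_i\lambda_i^2\Big)
\frac{\omega^{2k}}{(2k)!}\Big|_W .
\end{equation}
The product is at most $1$, with equality exactly when $W$ is
quaternionic. This is the form of Wirtinger's inequality that underlies
\cite{V1}. It holds equally for $J$-complex subspaces, with
$(\omega_J,\sigma_J)$ in place of $(\omega,\sigma)$.

\subsection{The second fundamental form}

Let $X\subset M$ be a complex submanifold with second fundamental form $B$
and Ricci form $\rho$. For $u\in T_xX$ put
$|B(u,\cdot)|^2=\sum_f|B(u,f)|^2$, where $f$ runs over a real orthonormal
basis of $T_xX$. For a quaternionic subspace $Q\subset T_xX$ and a real
$(1,1)$-form $\theta$, we write
\[
\mathrm{tr}_Q\,\theta=\sum_e\theta(e,Ie),\qquad
|B|_Q^2=\sum_e|B(e,\cdot)|^2,
\]
where $e$ runs over a unitary basis of $Q$.

\begin{lem}\label{trace}
For every quaternionic subspace $Q\subset T_xX$, we have
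$\mathrm{tr}_Q\,\rho=-|B|_Q^2$.
\end{lem}
\begin{pf}
Since $X$ is minimal, the Gauss equation and the Bianchi identity give
\[
\rho(u,Iu)=\sum_{e'} g\big(R(u,Iu)Ie',e'\big)-|B(u,\cdot)|^2,
\]
where $e'$ runs over a unitary basis of $T_xX$. The curvature operators
commute with $J$, so $R(Ju,Jv)=R(u,v)$ by the symmetry of the curvature
tensor. Hence $R(Je,IJe)=-R(e,Ie)$. Taking a unitary basis of $Q$ made of
pairs $e$, $Je$, we see that the curvature terms cancel.
\end{pf}

The same cancellation makes hyperholomorphic bundles Yang--Mills
\cite{V2}. We also recall that a submanifold whose tangent spaces are all
quaternionic is totally geodesic. Indeed, its second fundamental form is
bilinear for both $I$ and $J$, so $IJB(u,v)=B(Iu,Jv)=JIB(u,v)$, which
forces $B=0$.

\section{The canonical degree of a submanifold}

From now on, $X\subset M$ is a compact connected complex submanifold of
dimension $a=n+k$ and codimension $c=n-k$, with $k,c\geq1$.

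\subsection{Definition and first properties}

Put $Q_x=T_xX\cap JT_xX$, and let $2l$ be the minimum of $\dim Q_x$ over
$X$. By Lemma \ref{normal}, $l\geq k$. The open set $X^\circ$ where
$\dim Q_x=2l$ is dense, because its complement is a proper real analytic
subset. Over $X^\circ$ the spaces $Q_x$ form a subbundle $Q$. We say that
$X$ is \textbf{generic} if $l=k$, that is, if $T_xX+JT_xX=T_xM$ at some
point.

\begin{defn}
For $0\leq 2j\leq a-1$, let
\[
\gamma_j=\frac{\tau^j}{(j!)^2}\wedge\frac{\omega^{a-1-2j}}{(a-1-2j)!},
\qquad\mbox{and put}\qquad
\beta=\sum_{j\geq l-1}(-1)^{j-l+1}\binom{j}{l-1}\gamma_j .
\]
The \textbf{canonical degree} of $X$ is
$\kappa(X)=\int_X c_1(K_X)\wedge\beta$.
\end{defn}

The form $\beta$ is closed, of type $(a-1,a-1)$. Define a function $w$ on
$X$ by $w=\prod_{\lambda_i<1}(1-\lambda_i^2)$ on $X^\circ$ and $w=0$
elsewhere, where the $\lambda_i$ are attached to $W=T_xX$ by Lemma
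\ref{normal}.

\begin{lem}\label{key}
For every real $(1,1)$-form $\theta$ on $X$,
\[
\theta\wedge\beta=w\,(\mathrm{tr}_Q\,\theta)\,\vol_X .
\]
In particular, $\theta\wedge\beta\geq0$ whenever $\theta\geq0$.
\end{lem}
\begin{pf}
Fix a point and use the coordinates of Lemma \ref{normal}. Put
\[
\epsilon_m=\tfrac{\sqrt{-1}}{2}\,dz_m\wedge d\bar z_m,\qquad
s_i=\tfrac12\,dz_{2i-1}\wedge dz_{2i},
\]
so that $s_i\wedge\bar s_i=\epsilon_{2i-1}\wedge\epsilon_{2i}$. Call
$\{2i-1,2i\}$ the $i$-th block. With multi-index notation,
\[
\frac{\tau^j}{(j!)^2}=\sum_{|S|=|S'|=j}\lambda_S\lambda_{S'}\,
s_S\wedge\bar s_{S'} .
\]
A term with $S\neq S'$ does not contribute to $\theta\wedge\gamma_j$.
Indeed, if $i\in S\setminus S'$, then neither $d\bar z_{2i-1}$ nor
$d\bar z_{2i}$ can come from $\omega$, and $\theta$ supplies only one of
them. When $S=S'$, only the diagonal part $\sum_m\theta_m\epsilon_m$ of
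$\theta$ contributes, and $m$ must lie outside the blocks in $S$.
Therefore, for an indeterminate $u$,
\begin{equation}\label{gen}
\theta\wedge\sum_j(-u)^j\gamma_j=\sum_{m=1}^a\theta_m
\prod_{i\,:\,m\notin\{2i-1,2i\}}(1-u\lambda_i^2)\;\vol_X .
\end{equation}

Apply $\frac{(-1)^{l-1}}{(l-1)!}\frac{d^{\,l-1}}{du^{l-1}}$ at $u=1$. The
left side of Eq. (\ref{gen}) becomes $\theta\wedge\beta$. At least $l$ of
the $\lambda_i$ equal $1$. The $m$-th product is therefore divisible by
$(1-u)^l$, and contributes zero, unless exactly $l$ of them equal $1$ and
$m$ belongs to one of those blocks. In that case the product is
\[
(1-u)^{l-1}\prod_{\lambda_i<1}(1-u\lambda_i^2),
\]
and it contributes $w$. The sum of the corresponding $\theta_m$ is
$\mathrm{tr}_Q\,\theta$.
\end{pf}

\begin{them}\label{main}
The canonical degree satisfies
\[
\kappa(X)=\frac1{2\pi}\int_{X^\circ} w\,|B|_Q^2\,\vol_X\;\geq\;0 .
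\]
It vanishes if and only if $Q$ extends to a subbundle of $TX$ which is
parallel in $TM|_X$. In that case the universal cover of $X$ is a K\"ahler
product $Y\times Z$, where $Y$ is hyperk\"ahler of dimension $2l$ and each
$Y\times\{z\}$ is immersed in $M$ with quaternionic tangent spaces.
\end{them}
\begin{pf}
The class $c_1(K_X)$ is represented by $-\rho/2\pi$, and $\beta$ is
closed. The formula thus follows from Lemmas \ref{key} and \ref{trace}. If
$Q$ is parallel, then $B(Q,\cdot)=0$ and $\kappa(X)=0$.

Conversely, suppose that $\kappa(X)=0$. As $w>0$ on $X^\circ$, we have
$B(Q,\cdot)=0$ there. Let $v$ be a local section of $Q$ and $u$ a vector
tangent to $X$. Both $v$ and $Jv$ are sections of $Q$, so both $\nabla_uv$
and $J\nabla_uv=\nabla_u(Jv)$ are tangent to $X$. Hence $\nabla_uv\in Q$,
and $Q$ is parallel over $X^\circ$.

Let $\iota:\widetilde X\to M$ be the immersion of the universal cover.
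Using (A), extend $Q$ from a small open set to a parallel subbundle $Q'$
of $\iota^*TM$. It is quaternionic because $I$ and $J$ are parallel, and
it lies in $T\widetilde X$ by analyticity. Comparing ranks, we get $Q'=Q$
over the preimage of $X^\circ$. This preimage is dense, so $Q'$ is
invariant under deck transformations and descends to $X$. Finally, $Q'$ is
parallel for the induced metric and invariant under $I$, and (B) gives the
product decomposition.
\end{pf}

\subsection{Splitting of the ambient manifold}

We now propagate the splitting from $X$ to $M$. When the leaves of $Q$ are
compact, one could turn to the deformation theory of \cite{V3}. Since they
need not be compact, we move all of them at once, by continuing geodesics
to imaginary time as in the construction of Grauert tubes \cite{GS,LS}.

\begin{them}\label{ambient}
Let $X$ be generic. Then $\kappa(X)=0$ if and only if the universal cover
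of $M$ is a hyperk\"ahler product $Y\times N$, with $\dim Y=2k$, and the
inclusion of $X$ lifts to
\[
\mathrm{id}\times j:\;\widetilde X=Y\times Z\longrightarrow Y\times N
\]
for a holomorphic immersion $j$. In particular, $\kappa(X)>0$ when $M$ is
irreducible.
\end{them}
\begin{pf}
Given such a product, $TY$ is parallel and coincides with $Q$ over
$X^\circ$, so $\kappa(X)=0$.

Suppose that $\kappa(X)=0$. By Theorem \ref{main}, $TX=Q\oplus E$ is an
orthogonal sum of subbundles that are parallel for the induced metric, and
$X$ is locally $Y\times Z$. The restrictions of $J$ and $\sigma_J$ to $Q$
are parallel along $X$, hence pulled back from $Y$. The total space of $E$
is locally $Y\times TZ$. It is therefore foliated by the sets
$Y\times\{\zeta\}$, which we call its leaves.

\medskip
\textit{First step: a map from a disc bundle.} For $\zeta\in E_x$, let
$t\mapsto\Psi(\zeta,t)$ be the geodesic of $X$ with initial velocity
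$\zeta$. The map $\Psi$ is real analytic, and
$\Psi(s\zeta,t)=\Psi(\zeta,st)$. By compactness there is
$\varepsilon>0$ with the following property: on the disc bundle
$D=\{|\zeta|\leq\varepsilon\}\subset E$, the map $\Psi$ extends to a real
analytic map
\[
\Psi:D\times\{t\in\cc\,|\,|t|<2\}\longrightarrow M
\]
which is $J$-holomorphic in $t$. Put $\Phi(\zeta)=\Psi(\zeta,\sqrt{-1})$,
and let $\Phi_0:D\to X\subset M$ be the bundle projection. The maps
$\zeta\mapsto\Phi(s\zeta)$, $0\leq s\leq1$, are a homotopy from $\Phi_0$
to $\Phi$.

At a point of $D\subset Y\times TZ$, take vectors $u,u'$ tangent to $Y$
and $\xi$ tangent to $TZ$. The derivatives of $\Psi$ in these directions
are holomorphic vector fields along the curve $t\mapsto\Psi(\zeta,t)$. For
real $t$ we have $\Psi(y,\zeta,t)=(y,\exp^Z(t\zeta))$, so that
$\partial_u\Psi\in Q$ and $\partial_\xi\Psi\in E$. Consequently
\begin{equation}\label{three}
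\partial_{Ju}\Psi=J\,\partial_u\Psi,\qquad
\sigma_J(\partial_u\Psi,\partial_{u'}\Psi)=\sigma_J(u,u'),\qquad
\sigma_J(\partial_u\Psi,\partial_\xi\Psi)=0 .
\end{equation}
All terms are holomorphic in $t$, so Eq. (\ref{three}) also holds at
$t=\sqrt{-1}$. In particular, $\Phi$ restricts on each leaf to a
$J$-holomorphic map preserving $\sigma_J$. Such a map is an immersion.

\medskip
\textit{Second step: the images of the leaves are quaternionic.} On a
leaf, $\Phi$ and $\Phi_0$ pull back $(\sigma_J\wedge\bar\sigma_J)^k$ to
the same form, and the image of $\Phi_0$ is quaternionic. By
Eq. (\ref{wirt}) for $J$, on each leaf
\[
\Phi^*\omega_J^{2k}-\Phi_0^*\omega_J^{2k}=h\,\vol_Y,\qquad h\geq0,
\]
and $h$ vanishes exactly where the image under $d\Phi$ of the tangent
space of the leaf is quaternionic.

Let $\nu$ be the form on $D$ that is locally the pullback of the Liouville
volume form of $TZ$. The changes of local product coordinates act on $Z$
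by isometries, so $\nu$ is well defined. It is closed. Its pullback to
$\partial D$ is zero, because $\partial D$ is locally the product of $Y$
and a hypersurface of $TZ$. As $\Phi$ and $\Phi_0$ are homotopic,
$\Phi^*\omega_J^{2k}-\Phi_0^*\omega_J^{2k}=d\eta$ for some form $\eta$ on
$D$. Stokes' theorem gives
\[
\int_D h\,\vol_Y\wedge\nu=\int_D d\eta\wedge\nu
=\int_{\partial D}\eta\wedge\nu=0 .
\]
Thus $h=0$.

\medskip
\textit{Third step: a parallel distribution on $M$.} Let $x\in X^\circ$.
The differential of $\Phi$ at the zero vector of $E_x$ is
\[
T_xX\oplus E_x\longrightarrow T_xM,\qquad (v,\zeta)\longmapsto v+J\zeta .
\]
Its image is $T_xX+JT_xX$, which is $T_xM$ because $X$ is generic. Both
sides have real dimension $4n$. Hence $\Phi$ identifies an open subset of
$Y\times TZ$ with a neighbourhood $U$ of $x$ in $M$.

Let $\mathcal Y$ and $\mathcal Z$ be the two resulting foliations of $U$.
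By the second step, $T\mathcal Y$ is quaternionic. Its
$\sigma_J$-orthogonal is therefore its $g$-orthogonal, and the last
identity in Eq. (\ref{three}) shows that $T\mathcal Z=(T\mathcal Y)^\perp$.
So $T\mathcal Z$ is quaternionic too, and both foliations are totally
geodesic. For local sections $y,y'$ of $T\mathcal Y$ and $z,z'$ of
$T\mathcal Z$, we obtain
\[
\nabla_{y'}y\in T\mathcal Y,\qquad
g(\nabla_zy,z')=-g(y,\nabla_zz')=0 .
\]
That is, $T\mathcal Y$ is parallel on $U$.

By (A), $T\mathcal Y$ extends to a parallel quaternionic distribution on
the universal cover of $M$, and (B) gives a hyperk\"ahler product
$Y'\times N$. Along a lift of $\widetilde X$, the parallel bundles $TY'$
and $Q$ agree at one point, hence everywhere. It follows that the lift is
a product of maps $Y\to Y'$ and $j:Z\to N$. The first is a local isometry
between complete simply connected manifolds, hence an isometry.

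Since $0<2k<2n$, such a splitting cannot exist when the holonomy group is
$Sp(n)$.
\end{pf}

\section{Coisotropic submanifolds and anticanonical classes}

\subsection{Coisotropic submanifolds}

The submanifold $X$ is \textbf{coisotropic} if each $T_xX$ contains its
$\sigma$-orthogonal. Equivalently, $\sigma|_X$ has constant rank $2k$. Put
\[
\delta(X)=k\int_X c_1(K_X)\,\tau^{k-1}\omega^{c+1}
-c(c+1)\int_X c_1(K_X)\,\tau^{k}\omega^{c-1}.
\]

\begin{them}\label{coiso}
Let $X$ be coisotropic. Then $\delta(X)\geq0$. Equality holds if and only
if the universal cover of $M$ is a hyperk\"ahler product $Y\times N$ and
the inclusion of $X$ lifts to
$\mathrm{id}\times j:Y\times Z\to Y\times N$, with $j$ a Lagrangian
immersion. In particular, $\delta(X)>0$ when $M$ is irreducible.
\end{them}
\begin{pf}
At each point, exactly $k$ of the $\lambda_i$ are nonzero, and at least
$k$ of them equal $1$. So $k$ of them equal $1$ and the others vanish.
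Thus $X$ is generic, $X^\circ=X$, and $Q$ is the orthogonal complement of
$\ker\sigma|_X$. Since $\tau^{k+1}|_X=0$ and $a=2k+c$, on $X$ we have
\[
\beta=\gamma_{k-1}-k\gamma_k=
\frac{k\,\tau^{k-1}\omega^{c+1}-c(c+1)\,\tau^k\omega^{c-1}}
{k!\,(k-1)!\,(c+1)!}.
\]
Hence $\delta(X)$ is a positive multiple of $\kappa(X)$, and we may apply
Theorems \ref{main} and \ref{ambient}.

In the splitting of Theorem \ref{ambient}, $TZ=\ker\sigma|_X$ has rank $c$
and $\dim N=2c$, so $j$ is Lagrangian. Conversely, in any product as in
the statement, $\dim Y$ equals the rank $2k$ of $\sigma|_X$, so Theorem
\ref{ambient} gives $\delta(X)=0$.
\end{pf}

If $M$ is simply connected, the case of equality says that $M=Y\times N$
and $X=Y\times Z$, for a Lagrangian submanifold $Z\subset N$.

\begin{numex}
Let $M$ be an irreducible fourfold, with Fujiki relation
$\int_M\alpha^4=Cq(\alpha)^2$, and let $X$ be a smooth hypersurface. Then
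$k=c=1$ and $c_1(K_X)=[X]|_X$. Polarizing the relation and using
$q(\sigma,\bar\sigma)=2q(\omega)$, we find
\[
\delta(X)=\int_M[X]^2\omega^2-\frac12\int_M[X]^2\sigma\bar\sigma
=\frac{2C}{3}\,q([X],\omega)^2 .
\]
Here the positivity is visible in the cohomology of $M$. In higher
codimension $c_1(K_X)$ need not be the restriction of a class on $M$, and
this argument is not available.
\end{numex}

\begin{numex}
Let $X$ be a submanifold of codimension $c$ which is a
${\mathbb P}^c$-bundle $f:X\to S$, as in Mukai's elementary
transformations \cite{Mu}. Then $\sigma|_X$ is pulled back from $S$. It
has rank at least $2k=\dim S$, so $X$ is coisotropic and $S$ is
symplectic. Let $\Delta\in H^4(S)$ be the discriminant of the bundle,
which is $c_2(\mathrm{End}\,V)$ when $X={\mathbb P}(V)$. The class
$\xi=-c_1(K_X)/(c+1)$ satisfies
\[
f_*\xi^c=1,\qquad f_*\xi^{c+1}=0,\qquad
f_*\xi^{c+2}=-\frac{\Delta}{2(c+1)} .
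\]
Write $[\omega]|_X=t\xi+f^*\alpha$ with $t>0$, and regard $\tau$ as a form
on $S$. Lemma \ref{normal} gives the identity
$k\,\tau^{k-1}\omega^{c+2}=(c+1)(c+2)\,\tau^k\omega^c$ on $X$. Integrating
it, we obtain
\[
\int_S\alpha^2\tau^{k-1}=\frac2k\int_S\tau^k+
\frac{t^2}{(c+1)^2(c+2)}\int_S\Delta\,\tau^{k-1}.
\]
Substitution in the definition of $\delta(X)$ now yields
\[
\delta(X)=\frac{k\,t^{c+1}}{c+2}\int_S\Delta\,\tau^{k-1}.
\]
So Theorem \ref{coiso} is, in this case, a Bogomolov inequality with no
stability hypothesis on the bundle. It is strict when $M$ is irreducible.
\end{numex}

\subsection{Pseudoeffective anticanonical classes}

We return to an arbitrary $X$ of dimension greater than $n$. Recall that
$-K_X$ is \textbf{pseudoeffective} if its first Chern class contains a
closed positive current. This includes the cases where $-K_X$ is effective
or nef, and in particular tori and Calabi--Yau manifolds.

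\begin{them}\label{psef}
Let $M$ be irreducible, and suppose that $-K_X$ is pseudoeffective. Then
the universal cover of $X$ is a K\"ahler product $Y\times Z$, where the
sets $Y\times\{z\}$ are immersed in $M$ with quaternionic tangent spaces
and
\[
\dim Z\leq c-2 .
\]
In particular, $c\geq2$ and $X$ is not coisotropic. If $c=2$, then $X$ has
quaternionic tangent spaces for every hyperk\"ahler metric on $(M,I)$.
\end{them}
\begin{pf}
Let $T$ be a closed positive current in $-c_1(K_X)$. Lemma \ref{key} shows
that $T\wedge\beta$ is a non-negative measure, so $\kappa(X)\leq0$. By
Theorem \ref{main}, $\kappa(X)=0$ and the universal cover splits with
$\dim Y=2l$. By Theorem \ref{ambient}, $X$ is not generic, so it is not
coisotropic and $l\geq k+1$. Therefore
\[
\dim Z=n+k-2l\leq n-k-2=c-2 .
\]
If $c=2$, then $Z$ is a point. The hypothesis on $K_X$ does not involve
the metric, so the conclusion holds for each hyperk\"ahler metric.
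\end{pf}

\begin{numex}
The case $c=2$ does occur. Let $M$ be the generalized Kummer sixfold of an
abelian surface $A$, with the symplectic involution induced by $-1$, and
take the hyperk\"ahler metric in an invariant K\"ahler class. The
involution preserves $I$ and $J$, so the components of its fixed locus
have quaternionic tangent spaces. The component $X$ that contains the
subschemes $\{p,-p,p',-p'\}$, for general $p,p'\in A$, has dimension $4$.
It has trivial canonical bundle, with $k=1$, $l=2$ and $\kappa(X)=0$. Thus
the hypothesis that $X$ be generic cannot be removed from the last
assertion of Theorem \ref{ambient}.
\end{numex}

\begin{thebibliography}{99}

\bibitem{AC1} E. Amerik and F. Campana, Characteristic foliation on
non-uniruled smooth divisors on hyperk\"ahler manifolds,
{\em J. London Math. Soc.} {\bf 95} (2017), 115--127.

\bibitem{AC2} E. Amerik and F. Campana, On algebraically coisotropic
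submanifolds of holomorphic symplectic manifolds, {\em \'Epijournal
G\'eom. Alg\'ebrique}, special volume in honour of Claire Voisin (2023).

\bibitem{DK} D. DeTurck and J. Kazdan, Some regularity theorems in
Riemannian geometry, {\em Ann. Sci. \'Ecole Norm. Sup.} {\bf 14} (1981),
249--260.

\bibitem{GS} V. Guillemin and M. Stenzel, Grauert tubes and the
homogeneous Monge--Amp\`ere equation, {\em J. Differential Geom.}
{\bf 34} (1991), 561--570.

\bibitem{HV} J.-M. Hwang and E. Viehweg, Characteristic foliation on a
hypersurface of general type in a projective symplectic manifold,
{\em Compos. Math.} {\bf 146} (2010), 497--506.

\bibitem{KN} S. Kobayashi and K. Nomizu, {\em Foundations of Differential
Geometry, Vol. I}, Interscience, New York, 1963.

\bibitem{LS} L. Lempert and R. Sz\H{o}ke, Global solutions of the
homogeneous complex Monge--Amp\`ere equation and complex structures on the
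tangent bundle of Riemannian manifolds, {\em Math. Ann.} {\bf 290} (1991),
689--712.

\bibitem{Mu} S. Mukai, Symplectic structure of the moduli space of sheaves
on an abelian or K3 surface, {\em Invent. Math.} {\bf 77} (1984),
101--116.

\bibitem{V1} M. Verbitsky, Tri-analytic subvarieties of hyperkaehler
manifolds, {\em Geom. Funct. Anal.} {\bf 5} (1995), 92--104.

\bibitem{V2} M. Verbitsky, Hyperholomorphic bundles over a hyperk\"ahler
manifold, {\em J. Algebraic Geom.} {\bf 5} (1996), 633--669.

\bibitem{V3} M. Verbitsky, Deformations of trianalytic subvarieties of
hyperk\"ahler manifolds, {\em Selecta Math.} {\bf 4} (1998), 447--490.

\bibitem{Vo} C. Voisin, Remarks and questions on coisotropic subvarieties
and 0-cycles of hyper-K\"ahler varieties, in {\em K3 Surfaces and Their
Moduli}, Progr. Math. 315, Birkh\"auser, 2016, 365--399.

\end{thebibliography}

\end{document}
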